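\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf First moment proofs of the packing and Hausdorff tests for stable trees.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duquesne proved that the level sets of stable trees have no exact packing measure. He also proved that, in the non-Brownian case, neither the tree nor its level sets have an exact Hausdorff measure with a regularly varying gauge. We give short proofs of these three theorems, based on the branching property and on first moments. The argument for Hausdorff measures needs no regular variation, and it decides which of the values $0$ and $\infty$ is taken. This establishes the tests conjectured by Duquesne and Le Gall.

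\medskip
\noindent{\bf AMS subject classifications}: Primary 60G57, 60J80. Secondary 28A78.

\noindent{\bf Keywords}: {\it stable tree, level set, local time measure, packing measure, Hausdorff measure, Hausdorff content.}
\end{abstract}

\section{Introduction}

The $\gamma$-stable tree, $\gamma\in(1,2]$, is the random compact real tree that describes the genealogy of the continuous state branching process with mechanism $\lambda\mapsto\lambda^\gamma$. It belongs to the family of L\'evy trees of Le Gall and Le Jan \cite{LGLJ}, and for $\gamma=2$ it is Aldous's Brownian tree. Duquesne and Le Gall computed its fractal dimensions in \cite{DLG05}. In \cite{DLG06} they found the exact Hausdorff gauges of the Brownian tree and of its level sets, and conjectured that for $\gamma<2$ a series test separates the gauges that give zero measure from those that give infinite measure. Duquesne \cite{Du} then ruled out exact packing gauges for the level sets and, when $\gamma<2$, regularly varying exact Hausdorff gauges for the level sets and for the tree. The purpose of this paper is to give simpler proofs of the three theorems of \cite{Du}, which also settle the conjecture.

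Throughout, we set
$$\beta=\gamma-1\in(0,1].$$
We denote by $\Theta$ the $\sigma$-finite ``law'' of the $\gamma$-stable tree $(\cT,d,\rho)$, and by $|\sigma|=d(\rho,\sigma)$ the level of a point $\sigma$. For $a>0$, the {\it level set} $\cT(a)=\{\sigma:|\sigma|=a\}$ carries a finite measure $\ell^a$, the {\it local time measure}, and $\bm=\int_0^\infty\ell^a\,da$ is the {\it mass measure}. The properties of these objects that we need are listed in Section \ref{treesec}. Open and closed balls of $\cT$ are written $B(\sigma,r)$ and $\bar B(\sigma,r)$.

A {\it gauge function} is a continuous non-decreasing function $g:(0,1)\to(0,\infty)$ with $g(0+)=0$. No doubling condition is imposed. For $A\subset\cT$, let $\cP^*_g(A)$ be the limit, as $\eps\downarrow0$, of the supremum of $\sum_i g(s_i)$ over all countable families of disjoint balls $\bar B(x_i,s_i)$ with $x_i\in A$ and $0<s_i\le\eps$. The {\it packing measure} and the {\it Hausdorff measure} of $A$ are
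\begin{align*}
\cP_g(A)&=\inf\Big\{\sum_j\cP_g^*(E_j):\ A\subset\bigcup_jE_j\Big\},\\
\cH_g(A)&=\lim_{\eps\downarrow0}\,\inf\Big\{\sum_jg(\diam E_j):\ A\subset\bigcup_jE_j,\ \diam E_j<\eps\Big\},
\end{align*}
where the coverings are countable and $g(0)=0$.

The first result is Theorem 1.1 of \cite{Du}, with fewer assumptions on $g$. (Statement numbers in \cite{Du} refer to the arXiv version.)

\begin{theorem}\label{pack}
Let $\gamma\in(1,2]$ and $a>0$, and let $g:(0,1)\to(0,\infty)$ be any function.
\begin{description}
\item[(i)] Suppose that $\sum_{n\ge1}\big[2^{n/\beta}g(2^{-n})\big]^\gamma<\infty$. Then $\Theta$-a.e., for $\ell^a$-almost every $\sigma$,
$$\liminf_{n\to\infty}\frac{\ell^a(B(\sigma,2^{-n}))}{g(2^{-n})}=\infty .$$
If $g$ is a gauge function, then also $\cP_g(\cT(a))=0$, $\Theta$-a.e.
\item[(ii)] Suppose that $\sum_{n\ge1}\big[2^{n/\beta}g(2^{-n})\big]^\gamma=\infty$. Then $\Theta$-a.e., for $\ell^a$-almost every $\sigma$,
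$$\liminf_{n\to\infty}\frac{\ell^a(B(\sigma,2^{-n}))}{g(2^{-n})}=0 .$$
If $g$ is a gauge function, then also $\cP_g(\cT(a))=\infty$, $\Theta$-a.e.\ on $\{\cT(a)\ne\emptyset\}$.
\end{description}
\end{theorem}

A related test for the support of super-Brownian motion was obtained earlier by Le Gall, Perkins and Taylor \cite{LPT}.

We turn to Hausdorff measures. Theorems 1.3 and 1.5 of \cite{Du} assert, for regularly varying $g$, that one of the two conclusions in each of the next two theorems must hold.

\begin{theorem}\label{hauslevel}
Let $\gamma\in(1,2)$ and $a>0$, and let $g$ be a gauge function.
\begin{description}
\item[(i)] If $\sum_{n\ge1}2^{-n}g(2^{-n})^{-\beta}<\infty$, then $\cH_g(\cT(a))=\infty$, $\Theta$-a.e.\ on $\{\cT(a)\neq\emptyset\}$.
\item[(ii)] If $\sum_{n\ge1}2^{-n}g(2^{-n})^{-\beta}=\infty$, then $\cH_g(\cT(a))=0$, $\Theta$-a.e.
\end{description}
\end{theorem}

\begin{theorem}\label{haustree}
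Let $\gamma\in(1,2)$ and let $g$ be a gauge function.
\begin{description}
\item[(i)] If $\sum_{n\ge1}2^{-\gamma n}g(2^{-n})^{-\beta}<\infty$, then $\cH_g(\cT)=\infty$, $\Theta$-a.e.
\item[(ii)] If $\sum_{n\ge1}2^{-\gamma n}g(2^{-n})^{-\beta}=\infty$, then $\cH_g(\cT)=0$, $\Theta$-a.e.
\end{description}
\end{theorem}

\begin{remark}
For doubling gauges, points (i) of these two theorems are due to Duquesne and Le Gall \cite[Propositions 5.1 and 5.2]{DLG06}. Points (ii) are the conjecture of \cite{DLG06}, restated in \cite[Remarks 1.3 and 1.4]{Du}, and we know of no earlier proof. For instance, if
$$g(r)=r^{\gamma/\beta}(\log1/r)^{1/\beta}(\log\log1/r)^u$$
near $0$, then $\cH_g(\cT)=0$ exactly when $u\le1/\beta$. The range $u<0$ was obtained in \cite{DLG06}. For the boundary of a Galton--Watson tree, Watanabe \cite{Wa} gives a zero-infinity criterion that applies once an exceptional set has been removed.
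\end{remark}

Let us compare the proofs. In \cite{Du}, Theorem \ref{pack} (ii) rests on the spinal decomposition, a second moment bound, the Kochen--Stone lemma and a zero-one law. The Hausdorff theorems are proved there by identifying a hypothetical exact measure with a multiple of $\ell^a$ or $\bm$, and then contradicting an upper density result. None of these steps is needed here. In each divergent case we follow a single expectation through the dyadic scales, and show that the terms of the series control how much it drops at each scale.
\begin{itemize}
\item For packing measures, it is the expected local time of the points that have not yet fallen in a ball of small mass. The drop is bounded below by Mecke's formula.
\item For Hausdorff measures, it is the expected Hausdorff {\it content} of a level set or of a slab. The drop occurs because an unusually large population is cheaper to cover by one set than subtree by subtree.
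\end{itemize}

Several ingredients are borrowed. The Tauberian estimates of Section \ref{estsec} and the count of balls of small mass in the proof of Theorem \ref{pack} (i) follow \cite{Du}. The convergent Hausdorff case is the Borel--Cantelli argument of \cite{DLG06}, which we extend from the level sets to the tree by integrating over levels. Splitting according to the first scale at which a rare event occurs is a classical device in tests for rates of escape, as in Dvoretzky and Erd\H{o}s \cite{DE}. Bounding the cost of a covering recursively, by the smaller of the cost of one set and the total cost of its descendants, goes back to the work of Falconer \cite{Fa86,Fa87} and Graf \cite{Gr} on random fractals. What we add to that recursion is a quantitative estimate of the loss at each step, which turns out to be sharp for stable trees.

Section \ref{prelimsec} collects the standard facts that we use and proves one lemma on the law of the local time. The three theorems are proved in Section \ref{proofsec}.

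\section{Notation and preliminary results.}\label{prelimsec}

\subsection{Hausdorff content.}\label{contentsec}

Only the values of a gauge function $g$ near $0$ matter. We may therefore assume that $g$ is defined, continuous and non-decreasing on $[0,\infty)$, and vanishes only at $0$. The {\it Hausdorff content} of a subset $A$ of a metric space is
$$\Phi(A)=\inf\Big\{\sum_jg(\diam E_j):\ A\subset\bigcup_jE_j\Big\},\qquad\Phi(\emptyset)=0,$$
with no restriction on the diameters. It depends only on the metric of $A$, it is monotone and countably subadditive, and
\begin{equation}\label{content}
\Phi(A)\le g(\diam A),\qquad\qquad\Phi(A)=0\ \Longrightarrow\ \cH_g(A)=0 .
\end{equation}
The implication holds because a covering of cost less than $g(\eps)$ only uses sets of diameter less than $\eps$.

We apply $\Phi$ to the compact {\it slabs} $\cT[s,t]=\{\sigma:s\le|\sigma|\le t\}$. Since $g$ is continuous, the content of a compact set can be computed with finite open coverings. Hence $\cT\mapsto\Phi(\cT[s,t])$ is upper semicontinuous for the pointed Gromov--Hausdorff topology, and in particular measurable.

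\subsection{Stable trees and the branching property.}\label{treesec}

The facts below are taken from \cite[Theorems 4.2 and 4.3]{DLG05} and \cite[Section 4]{DLG06}. As in \cite{DLG05}, $\cT$ is realised as the tree coded by the height process, so that it makes sense to speak of random points of $\cT$. We use the version of $a\mapsto\ell^a$ that is c\`adl\`ag for the weak topology. We write $\Theta(X)$ for $\int X\,d\Theta$, and $\Theta(X;A)$ for $\Theta(X\un_A)$.

\subparagraph{Local times.}
Set $L^a=\ell^a(\cT)$ and $\Gamma=\sup_{\sigma}|\sigma|$. For $a,\lambda>0$,
\begin{equation}\label{laplace}
\Theta\big(1-e^{-\lambda L^a}\big)=(\beta a+\lambda^{-\beta})^{-1/\beta},\qquad\text{so that}\qquad\Theta(L^a)=1 .
\end{equation}
The events $\{L^a>0\}$, $\{\Gamma>a\}$ and $\{\cT(a)\neq\emptyset\}$ agree up to null sets, and have measure
$$v(a)=(\beta a)^{-1/\beta}.$$
Moreover $0<\bm(\cT)<\infty$, $\Theta$-a.e. By the scaling property of $\Theta$, for $r>0$ and measurable $G\geq0$,
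\begin{equation}\label{scaling}
\Theta\big(G(L^r,L^{2r})\big)=r^{-1/\beta}\,\Theta\big(G(r^{1/\beta}L^1,r^{1/\beta}L^2)\big).
\end{equation}

\subparagraph{Subtrees above a level.}
For $b>0$, let $\cD_b$ be the countable set of connected components of $\{\sigma:|\sigma|>b\}$. The closure $\bar T$ of $T\in\cD_b$ is obtained by adding one point $\rho_T\in\cT(b)$. We view $\bar T$ as a tree rooted at $\rho_T$. The measure $\ell^a$ is the weak limit, as $\eps\downarrow0$, of $v(\eps)^{-1}\sum\delta_{\rho_T}$, where the sum runs over those $T\in\cD_a$ with $\Gamma(\bar T)\ge\eps$. This construction is local, so for fixed $b,r>0$, $\Theta$-a.e.,
\begin{equation}\label{local}
\ell^{b+r}(T)=L^r(\bar T)\qquad\text{for all }T\in\cD_b .
\end{equation}

Let $\cG_b$ be the $\sigma$-field generated by the tree below level $b$. The measure $\ell^b$ is $\cG_b$-measurable. The {\it branching property} states that under $\Theta(\,\cdot\mid\Gamma>b)$, conditionally on $\cG_b$,
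$$\cN_b=\sum_{T\in\cD_b}\delta_{(\rho_T,\bar T)}$$
is a Poisson point measure with intensity $\ell^b\otimes\Theta$. On $\{\Gamma\le b\}$ both $\cN_b$ and $\ell^b$ vanish, and we let conditional expectations given $\cG_b$ be $0$ there. Since $\Theta(L^b)=1$, for every measurable $G\ge0$ we get
\begin{equation}\label{first}
\Theta\Big(\sum_{T\in\cD_b}G(\bar T)\,\Big|\,\cG_b\Big)=L^b\,\Theta(G),\qquad\Theta\Big(\sum_{T\in\cD_b}G(\bar T)\Big)=\Theta(G).
\end{equation}
More generally, let $\chi\geq0$ be a measurable function of a point and a point measure, which may also depend on the tree below level $b$. Mecke's formula for Poisson measures \cite[Chapter 4]{LP}, applied conditionally on $\cG_b$, gives
\begin{equation}\label{mecke}
\Theta\Big(\sum_{T\in\cD_b}G(\bar T)\,\chi\big(\rho_T,\cN_b-\delta_{(\rho_T,\bar T)}\big)\Big)=\Theta(G)\;\Theta\Big(\int\ell^b(dx)\,\chi(x,\cN_b)\Big).
\end{equation}

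\subparagraph{Cells.}
Fix $a>0$ and set
$$r_n=2^{-n-1},\qquad b_n=a-r_n,$$
where $n$ is always taken large enough that $b_n>0$. If $|x|>b_n$, let $T_n(x)$ be the element of $\cD_{b_n}$ that contains $x$. A {\it cell of generation $n$} is an element of $\cD_{b_n}$ that meets $\cT(a)$. Any two cells are nested or disjoint. The geodesic between two points $\sigma,\sigma'\in\cT(a)$ has its lowest point at level $a-\frac12d(\sigma,\sigma')$. Therefore
\begin{equation}\label{ball}
T_n(\sigma)\cap\cT(a)=B(\sigma,2^{-n})\cap\cT(a),\qquad\sigma\in\cT(a).
\end{equation}
By (\ref{local}) and (\ref{first}), for measurable $\varphi\ge0$,
\begin{equation}\label{cells}
\Theta\Big(\sum_{T\text{ cell of generation }n}\varphi(\ell^a(T))\Big)=\Theta\big(\varphi(L^{r_n});\,L^{r_n}>0\big).
\end{equation}

\subsection{Estimates.}\label{estsec}

\begin{lemma}\label{tails}
There are constants $c,C\in(0,\infty)$, depending only on $\gamma$, such that the following bounds hold for all $r,t>0$. If $\gamma\in(1,2]$, then
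\begin{equation}\label{small}
c\min(1,r^{-1/\beta}t)^\gamma\le\Theta(L^r;L^r\le t)\le t\,\Theta(0<L^r\le t)\le C(r^{-1/\beta}t)^\gamma .
\end{equation}
If $\gamma\in(1,2)$, then
\begin{equation}\label{large}
c\min(1,rt^{-\beta})\le\Theta\big((L^r-t)_+\big)\le\Theta(L^r;L^r>t)\le Crt^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The middle inequalities are obvious, and by (\ref{scaling}) we may take $r=1$. Let $Z$ be a random variable with law $\bP(Z\in\cdot\,)=\Theta(L^1;L^1\in\cdot\,)$. Differentiating (\ref{laplace}) gives
$$\bE[e^{-\lambda Z}]=(1+\beta\lambda^\beta)^{-\gamma/\beta}.$$
This is equivalent to $\beta^{-\gamma/\beta}\lambda^{-\gamma}$ as $\lambda\to\infty$, and equals $1-\gamma\lambda^\beta+o(\lambda^\beta)$ as $\lambda\to0$. By Karamata's Tauberian theorem \cite[Theorem 1.7.1$'$ and Corollary 8.1.7]{BGT}, there are $c_1,c_2\in(0,\infty)$ such that $\bP(Z\le t)\sim c_1t^\gamma$ as $t\to0$ and, if $\beta<1$, $\bP(Z>t)\sim c_2t^{-\beta}$ as $t\to\infty$. By monotonicity, $\bP(Z\le t)$ is then comparable to $\min(1,t)^\gamma$ on $(0,\infty)$ and, if $\beta<1$, $\bP(Z>t)$ is comparable to $\min(1,t^{-\beta})$. It remains to note that
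$$t\,\Theta(0<L^1\le t)\le\sum_{k\ge0}2^{k+1}\bP(Z\le2^{-k}t),\qquad\Theta\big((L^1-t)_+\big)\ge\tfrac12\bP(Z>2t),$$
and that $\sum_k2^{k}2^{-k\gamma}<\infty$.
\end{proof}

\section{Proofs of the main results.}\label{proofsec}

\subsection{Proof of Theorem \ref{pack}.}

Fix $a>0$. Given positive thresholds $(t_n)$, we say that a cell $T$ of generation $n$ is {\it light} if $\ell^a(T)\le t_n$. We use thresholds of the form $t_n=Kg(2^{-n+j})$, with $K>0$ and $j\in\mathbb Z$ fixed and $n$ large. For each of them, the series $\sum_n(2^{n/\beta}t_n)^\gamma$ converges if and only if the series in the theorem does.

\subparagraph{The convergent case.}
Let $N_n$ be the number of light cells of generation $n$. By (\ref{cells}) and (\ref{small}), $\Theta(t_nN_n)\le C(r_n^{-1/\beta}t_n)^\gamma$. Hence
\begin{equation}\label{summable}
\sum_nt_nN_n<\infty\qquad\Theta\text{-a.e.}
\end{equation}

First take $t_n=Kg(2^{-n})$. The light cells of generation $n$ have total $\ell^a$-mass at most $t_nN_n$. By the Borel--Cantelli lemma for $\ell^a$, almost every point lies in only finitely many light cells. By (\ref{ball}), the liminf in the theorem is at least $K$ at such a point, and we let $K\to\infty$.

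Now let $g$ be a gauge function and take $t_n=Kg(2^{-n+1})$. Consider disjoint balls $\bar B(x_i,s_i)$ with $x_i\in\cT(a)$ and $0<s_i\le2^{-m}$. Define $n_i\ge m$ by $2^{-n_i}\le s_i<2^{-n_i+1}$. By (\ref{ball}), the cells $T_i=T_{n_i}(x_i)$ have disjoint traces on $\cT(a)$. Moreover $Kg(s_i)\le t_{n_i}$, and $t_{n_i}<\ell^a(T_i)$ unless $T_i$ is light. Thus
$$K\sum_ig(s_i)\le L^a+\sum_{n\ge m}t_nN_n .$$
By (\ref{summable}), $\cP_g(\cT(a))\le\cP_g^*(\cT(a))\le L^a/K$. Letting $K\to\infty$ proves (i).

\subparagraph{The divergent case.}
Both assertions of (ii) come from the following lemma.

\begin{lemma}\label{often}
If $\sum_n(2^{n/\beta}t_n)^\gamma=\infty$, then $\Theta$-a.e., $\ell^a$-almost every point lies in infinitely many light cells.
\end{lemma}

\begin{proof}
Fix $m$. For $n\ge m$, set
$$U_n=\big\{x\in\cT:\ |x|>b_n\ \text{ and }\ \ell^a(T_k(x))>t_k\ \text{ for all }m\le k\le n\big\}.$$
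The set $U_n$ is a union of elements of $\cD_{b_n}$, and it decreases with $n$. So $e_n=\Theta(\ell^a(U_n))\le1$ decreases to a limit $e_\infty$. As $m$ is arbitrary, it suffices to prove that $e_\infty=0$. For $n>m$, set
$$p_n=\Theta(L^{r_n};L^{r_n}\le t_n),\qquad q_n=\Theta\big(\ell^{b_n}(U_{n-1})\big).$$
By (\ref{small}), $\sum_np_n=\infty$.

We first bound $e_{n-1}-e_n$ from below. If $T\in\cD_{b_n}$, $x\in T$ and $k<n$, then $T_k(x)=T_k(\rho_T)$. Hence, by (\ref{local}),
\begin{equation}\label{drop}
\ell^a(U_{n-1})-\ell^a(U_n)=\sum_{T\in\cD_{b_n}}L^{r_n}(\bar T)\,\un_{\{L^{r_n}(\bar T)\le t_n\}}\,\un_{U_{n-1}}(\rho_T).
\end{equation}
For $x\in\cT(b_n)$ and $m\le k<n$ we have
$$\ell^a(T_k(x))=\sum_{T\in\cD_{b_n}}L^{r_n}(\bar T)\,\un_{\{d(x,\rho_T)<2(b_n-b_k)\}} .$$
So, given the tree below level $b_n$, we can write $\un_{U_{n-1}}(x)=\chi(x,\cN_{b_n})$, where $\chi$ is non-decreasing in its second argument. The last factor in (\ref{drop}) is therefore at least $\chi(\rho_T,\cN_{b_n}-\delta_{(\rho_T,\bar T)})$, and (\ref{mecke}) yields
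$$e_{n-1}-e_n\ge p_nq_n .$$
Consequently $\sum_np_nq_n\le1$, which forces $\liminf_nq_n=0$.

We next compare $e_{n-1}$ with $q_n$. The levels $b_n$ and $a$ lie at distances $r_n$ and $2r_n$ above $b_{n-1}$, and $U_{n-1}$ is a union of elements of $\cD_{b_{n-1}}$. So for every $K>0$,
$$\ell^a(U_{n-1})\le K\ell^{b_n}(U_{n-1})+\sum_{T\in\cD_{b_{n-1}}}\big(L^{2r_n}(\bar T)-KL^{r_n}(\bar T)\big)_+ .$$
Integrating with (\ref{first}) and (\ref{scaling}) gives
$$e_{n-1}\le Kq_n+\Theta\big((L^2-KL^1)_+\big).$$
Hence $e_\infty\le\Theta((L^2-KL^1)_+)$. As $K\to\infty$ this tends to $0$ by dominated convergence, because $\Theta(L^2)=1$ and $L^1>0$ a.e.\ on $\{L^2>0\}$.
\end{proof}

Take $t_n=\eps g(2^{-n})$. By Lemma \ref{often} and (\ref{ball}), the liminf in the theorem is at most $\eps$ for $\ell^a$-almost every $\sigma$, and we let $\eps\to0$.

Now let $g$ be a gauge function and take $t_n=\eps g(2^{-n-2})$. Let $S$ be the set of points of $\cT(a)$ that lie in infinitely many light cells, and let $A\subset S$. Among the light cells of generation at least $m$ that meet $A$, keep those that are maximal for inclusion. These cells $T_i$ are disjoint and cover $A$. Let $n_i$ be the generation of $T_i$ and pick $x_i\in A\cap T_i$. By (\ref{ball}), $d(x_i,x_j)\ge\max(2^{-n_i},2^{-n_j})$ for $i\ne j$, so the balls $\bar B(x_i,2^{-n_i-2})$ are disjoint. Regarding $\ell^a$ as an outer measure, we have
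$$\ell^a(A)\le\sum_i\ell^a(T_i)\le\eps\sum_ig(2^{-n_i-2}).$$
Letting $m\to\infty$ gives $\ell^a(A)\le\eps\cP^*_g(A)$. We sum this bound over the traces on $S$ of any countable covering of $\cT(a)$, and use Lemma \ref{often}, to get $L^a=\ell^a(S)\le\eps\cP_g(\cT(a))$. Since $L^a>0$ a.e.\ on $\{\cT(a)\neq\emptyset\}$, letting $\eps\to0$ proves (ii). \qed

\subsection{Proof of Theorem \ref{hauslevel} and of Theorem \ref{haustree}.}

Here $\gamma\in(1,2)$. We treat the two theorems together, setting $\kappa=0$ for the level set and $\kappa=1$ for the whole tree. In both cases the series in the statement is
\begin{equation}\label{series}
\sum_{n\ge1}2^{-n(1+\kappa\beta)}g(2^{-n})^{-\beta}.
\end{equation}
Replacing $g(2^{-n})$ by $g(2^{-n+j})$, for a fixed $j\in\mathbb Z$, does not affect its convergence.

\subparagraph{The convergent case.}
Let $(X,\mu)=(\cT(a),\ell^a)$ if $\kappa=0$, and $(X,\mu)=(\cT,\bm)$ if $\kappa=1$. Fix $\eps>0$ and set $t_n=\eps2^{\kappa n}g(2^{-n-1})$, so that $\sum_n2^{-n}t_n^{-\beta}<\infty$. Consider the increasing sequence of Borel sets
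$$E_m=\big\{\sigma\in\cT:\ \ell^{|\sigma|}(B(\sigma,2^{-n}))\le t_n\ \text{ for all }n\ge m\big\}.$$
For every level $b>0$ and all large $m$, (\ref{ball}), (\ref{cells}) and (\ref{large}) give
$$\Theta\big(\ell^b(\cT\setminus E_m)\big)\le\sum_{n\ge m}\Theta(L^{r_n};L^{r_n}>t_n)\le C\sum_{n\ge m}2^{-n}t_n^{-\beta},$$
which tends to $0$ as $m\to\infty$. Thus $\Theta$-a.e., $\bigcup_mE_m$ carries $\mu$ (by Fubini's theorem if $\kappa=1$).

Let $A$ be a closed set with $\diam A<2^{-n}$, where $n\ge m$. If $A\cap E_m$ contains a point $\sigma$ of level $b$, then $A\subset B(\sigma,2^{-n})$, and so $\ell^b(A\cap E_m)\le t_n$. Otherwise $\ell^b(A\cap E_m)=0$. The levels of the points of $A$ lie in an interval of length $2^{-n}$. In both cases $\kappa=0$ and $\kappa=1$, we deduce that
$$\mu(A\cap E_m)\le2^{-\kappa n}t_n=\eps g(2^{-n-1}).$$
Taking $n$ as large as possible (or letting $n\to\infty$ if $\diam A=0$), we obtain $\mu(A\cap E_m)\le\eps g(\diam A)$ whenever $\diam A<2^{-m}$. Summing over coverings of $X$, whose sets may be assumed closed, gives $\mu(E_m)\le\eps\cH_g(X)$. We let $m\to\infty$ and then $\eps\to0$. This shows that $\cH_g(X)=\infty$ a.e.\ on $\{\mu\neq0\}$, which is (i) in both theorems.

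\subparagraph{The divergent case.}
Recall the content $\Phi$ from Section \ref{contentsec}. For $r>0$, set
$$F(r)=\Theta\big(\Phi(\cT[r,(1+\kappa)r])\big).$$
This slab is empty unless $\cT(r)\ne\emptyset$, and its diameter is at most $4r$. So, by (\ref{content}),
\begin{equation}\label{apriori}
F(r)\le v(r)\,g(8r)<\infty .
\end{equation}
For $b>0$, the slab $S_{b,r}=\cT[b+r,b+(1+\kappa)r]$ is the union of the slabs $\bar T[r,(1+\kappa)r]$ over $T\in\cD_b$. The subadditivity of $\Phi$ and (\ref{first}) give
\begin{equation}\label{subadd}
\Theta\big(\Phi(S_{b,r})\mid\cG_b\big)\le L^bF(r),\qquad\Theta\big(\Phi(S_{b,r})\big)\le F(r).
\end{equation}

When $b=r$ we have a second bound: $\Phi(S_{r,r})\le g(8r)$, because $\diam S_{r,r}\le6r$. Suppose that $F(r)>0$ and set $t=g(8r)/F(r)$. Given $\cG_r$, we use the better of the two bounds. Since $\Theta(L^r)=1$, we get
$$\Theta\big(\Phi(S_{r,r})\big)\le\Theta\big(\min(L^rF(r),\,g(8r))\big)=F(r)\Big(1-\Theta\big((L^r-t)_+\big)\Big).$$
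By (\ref{apriori}), $\beta rt^{-\beta}\le\beta rv(r)^\beta=1$. So (\ref{large}) gives $\Theta((L^r-t)_+)\ge c\beta rt^{-\beta}$, and therefore
\begin{equation}\label{loss}
\Theta\big(\Phi(S_{r,r})\big)\le F(r)\big(1-c\beta\,r\,g(8r)^{-\beta}F(r)^\beta\big).
\end{equation}
By (\ref{subadd}), this also holds if $F(r)=0$.

The slab that defines $F(2r)$ is $S_{r,r}$ if $\kappa=0$, and $S_{r,r}\cup S_{2r,r}$ if $\kappa=1$. Thus $F(2r)\le\Theta(\Phi(S_{r,r}))+\kappa F(r)$, by (\ref{subadd}). Set
$$f(r)=r^{-\kappa}F(r),\qquad w(r)=\tfrac12\,c\beta\,r^{1+\kappa\beta}g(8r)^{-\beta}.$$
Since $1+\kappa=2^\kappa\le2$, (\ref{loss}) yields
\begin{equation}\label{recursion}
f(2r)\le f(r)\big(1-w(r)f(r)^\beta\big),\qquad r>0 .
\end{equation}

Suppose that $f(2^{-m})>0$ for some $m\in\mathbb Z$. By (\ref{recursion}) and (\ref{apriori}), $0<f(2^{-n})<\infty$ for all $n\ge m$. Since $(1-y)^{-\beta}\ge1+\beta y$ for $0\le y<1$, (\ref{recursion}) implies
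$$f(2r)^{-\beta}\ge f(r)^{-\beta}+\beta w(r),\qquad r=2^{-n},\ n>m .$$
Adding these inequalities gives $f(2^{-m})^{-\beta}\ge\beta\sum_{n>m}w(2^{-n})$. The right side is infinite because (\ref{series}) diverges, which is a contradiction. Hence $F(2^{-m})=0$ for every $m\in\mathbb Z$.

If $\kappa=0$, choose $r=2^{-m}<a$. Then $\cT(a)=S_{a-r,r}$, so $\Phi(\cT(a))=0$ a.e.\ by (\ref{subadd}). If $\kappa=1$, then $\cT\setminus\{\rho\}$ is the union of the slabs $\cT[2^{-m},2^{-m+1}]$, $m\in\mathbb Z$, so $\Phi(\cT)=0$ a.e. By (\ref{content}), this proves (ii) in both theorems. \qed

\end{document}
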